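# Identical Thresholds Are Optimal for Decentralized Detection in Gaussian Noise with Any Number of Sensors

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper considers a Bayesian detection problem with $n$ sensors and one fusion center. Each sensor observes a known signal, which may be present or absent, in independent Gaussian noise of a common variance, and sends one bit to the fusion center. Identical sensor policies were known to be optimal for two sensors, and to be optimal in error exponent as $n\to\infty$. We prove that they are exactly optimal for every $n$, every prior, and every signal-to-noise ratio. An optimal design consists of one common threshold and a $k$-out-of-$n$ fusion rule. The proof treats the sensors as the stages of a dynamic program, and compares their thresholds through the mean residual life of the noise.

## 1 Introduction

### 1.1 Background

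In radar networks and in cooperative spectrum sensing, many sensors watch for one event over links of very limited capacity. Each sensor reports a local decision, and a fusion center combines the reports. When the sensors are alike, designers usually give them one threshold and count the positive reports. This leaves two parameters, in place of $n$ thresholds and a Boolean function of $n$ variables. However, a symmetric team problem need not have a symmetric solution. It is therefore natural to ask whether this practice loses anything in the basic case of a known signal in Gaussian noise.

### 1.2 Literature Review

The study of decentralized detection goes back to Tenney and Sandell [2]. With conditionally independent observations, each sensor can be restricted to a likelihood ratio test [3]. For general distributions, the optimal tests can differ across sensors even when the observations are identically distributed [3, 4]. Tsitsiklis [5] showed that identical tests attain the optimal error exponent as $n\to\infty$. Sanjari *et al.* [6] recently studied exchangeable and identical policies in large networks.

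For Gaussian observations, Irving and Tsitsiklis [7] proved that identical thresholds are optimal when $n=2$. Zhang, Varshney and Wesel [8] optimized the threshold and the counting rule, taking identical thresholds as given. Rhim and Goyal [9] fixed a $k$-out-of-$n$ rule and let the sensors vote in sequence. They observed that the change in belief caused by an early vote cancels against the change in the number of votes still needed. Their analysis assumes that the optimal thresholds are identical, which they checked numerically for $n\le7$. It also assumes that the first voter keeps the same threshold, and they left the proof of this as future work. To our knowledge, the Gaussian question has remained open for general $n\ge3$, even with a prescribed counting rule.

Our main tool comes from remote estimation. Gao, Akyol and Başar [1] proved that a symmetric pair of transmission thresholds is optimal for a log-concave source. They reduced a derivative of the cost to a comparison of the mean residual life $G(v)=\mathbb E[X-v\mid X>v]$ at the two thresholds, and then used the monotonicity of $G$. They handled a transmission budget by carrying it as the state of a dynamic program.

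### 1.3 Contributions

We apply the argument of [1] to thresholds that belong to different sensors, with the number of votes still needed as the state. The paper has two parts.

In the first part, the fusion rule is a prescribed counting rule. We prove that the optimal thresholds are unique and identical (Theorem 1). This establishes both assumptions of [9] in the Gaussian case.

In the second part, the fusion rule is arbitrary. Sensors with different thresholds then deserve different weights, so the best fusion rule for given thresholds need not be a counting rule. We introduce the sensors in order of increasing weight, and show that the resulting system is always dominated by a counting rule with a common threshold (Theorem 2). This settles the question for all $n$.

### 1.4 Organization

Section 2 formulates the problem. Sections 3 and 4 treat the prescribed and the unrestricted fusion rule. Section 5 proves an ordering property used in Section 4. Section 6 gives numerical results, and Section 7 concludes.

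## 2 Problem Formulation

### 2.1 System Model

Under hypothesis $h\in\{0,1\}$, the observations $X_1,\dots,X_n$ are i.i.d. $\mathcal N(hd,1)$, where $d>0$. We write $\mathbb P_h$ for their law. The standard normal density, distribution function and tail are $\phi$, $\Phi$ and $Q$.

### 2.2 Decision Strategies

Sensor $i$ sends $U_i=\pi_i(X_i)\in\{0,1\}$, and the fusion center declares $\hat h=\pi_0(U_1,\dots,U_n)$. All policies are measurable. A *threshold policy* has the form $U_i=\mathbf 1_{\{X_i>t\}}$. The *counting rule $k$* declares $\hat h=1$ if and only if $\sum_iU_i\ge k$.

### 2.3 Optimization Problem

The Bayes risk is $c_0\mathbb P_0(\hat h=1)+c_1\mathbb P_1(\hat h=0)$, where $c_0,c_1>0$ combine the priors and the error costs. With $y=\log(c_0/c_1)$, minimizing the risk amounts to maximizing the *payoff*
$$\mathbb P_1(\hat h=1)-e^y\,\mathbb P_0(\hat h=1).$$

When all other policies are fixed, the payoff is affine in $\pi_i$, and the likelihood ratio is increasing. Hence a best $\pi_i$ is a threshold policy, the complement of one, or a constant. If the fusion rule is free, it can undo a complement or ignore a sensor, so finite thresholds suffice. Under a counting rule complements are never needed, and constants are limits of threshold policies. We therefore consider only threshold policies.

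### 2.4 Counting Rules with a Common Threshold

Let
$$m(v)=\phi(v)/Q(v),\qquad G(v)=m(v)-v,\qquad \psi(v)=m(v)+m(-v)=G(v)+G(-v).$$
Then $m'=mG$. Sampford [10] proved that $0<m'<1$ and $m''>0$ on $\mathbb R$. Thus $G$ is positive, decreasing and convex, while $\psi$ is even and convex.

Let $p_h(t)=Q(t-hd)$ and $\bar p_h=1-p_h$. The log-likelihood ratios of the observation $X_i=t$, of the message $1$, and of the message $0$ are
$$\ell(t)=dt-d^2/2,\qquad a(t)=\log\frac{p_1(t)}{p_0(t)},\qquad b(t)=\log\frac{\bar p_1(t)}{\bar p_0(t)}.$$
All three are increasing. Define
$$g_+(t)=a-\ell=\int_{t-d}^tG(v)\,dv,\qquad g_-(t)=\ell-b=\int_{t-d}^tG(-v)\,dv,\qquad w(t)=a-b=\int_{t-d}^t\psi(v)\,dv. \tag{1}$$
Both $g_+$ and $g_-$ are positive; $g_+$ is strictly decreasing and $g_-$ is strictly increasing. The *weight* $w$ is convex and symmetric about $d/2$.

Let $F_k(t)$ be the false-alarm probability of rule $k$ with common threshold $t$. Its negative derivative $f_k$ is proportional to $Q^{k-1}\Phi^{n-k}\phi$. This density defines $F_k$ for all real $k\in(0,n+1)$. Put
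$$J_k(t;y)=F_k(t-d)-e^yF_k(t),\qquad V_k(y)=\sup_tJ_k(t;y),$$
$$\Lambda_k=\ell+(k-1)a+(n-k)b,\qquad \lambda_k=ka+(n-k)b=\Lambda_k+g_+=\Lambda_{k+1}-g_-.$$
We write $V_{n,k}$ when the number of sensors matters. For integers $k\le0$ we set $J_k=1-e^y$, and for integers $k>n$ we set $J_k=0$. Direct computation gives
$$\partial_tJ_k=f_k\,(e^y-e^{\Lambda_k}),\qquad J_k-J_{k+1}=\binom nk p_0^k\bar p_0^{\,n-k}(e^{\lambda_k}-e^y). \tag{2}$$
For $1\le k\le n$, the supremum $V_k(y)$ is therefore attained only at the solution of $\Lambda_k(t)=y$, and it exceeds $\max(0,1-e^y)$. Finally, the reflection $X\mapsto d-X$ gives
$$J_k(t;y)=1-e^y+e^yJ_{n+1-k}(d-t;-y). \tag{3}$$

## 3 Optimization Problem with Prescribed Counting Rule

**Theorem 1.** *Fix the counting rule $k\in\{1,\dots,n\}$. The unique optimal vector of thresholds is $(t^*,\dots,t^*)$, where $\Lambda_k(t^*)=y$.*

To prove the theorem, we consider a one-stage problem. One sensor uses threshold $s$. The other $n-1$ sensors use rule $i$ if it sends $1$ and rule $j$ if it sends $0$, with the best common threshold in each case. The payoff is
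$$R_{i,j}(s)=p_1(s)V_{n-1,i}(z_+)+\bar p_1(s)V_{n-1,j}(z_-),$$
where $z_+=y-a(s)$ and $z_-=y-b(s)$. Let $s_+$ and $s_-$ be the two best thresholds, and let $z=y-\ell(s)$. By the envelope theorem,
$$R_{i,j}'(s)=-\phi(s-d)\,[J_i(s_+;z)-J_j(s_-;z)], \tag{4}$$
where $J$ refers to $n-1$ sensors.

**Lemma 1.** *For all integers $k$ and all $s$, we have $R_{k-1,k}(s)\le V_{n,k}(y)$. If $1\le k\le n$, equality holds only at $s=t^*$.*

*Proof.* The claim is immediate if $k\notin[1,n]$ or $n=1$. Otherwise, $s=t^*$ gives $s_+=s_-=t^*$, so equality holds there. This is the cancellation observed in [9]. In the rest of the proof, $J$, $\Lambda$ and $\lambda$ refer to $n-1$ sensors.

Let $s>t^*$. Then $s_\pm<t^*<s$, and the monotonicity of $g_\pm$ gives
$$\lambda_{k-1}(s_+)=z+g_+(s_+)-g_+(s)>z,\qquad \lambda_{k-1}(s_-)=z+g_-(s)-g_-(s_-)>z.$$
Let $u=\min(s_+,s_-)$. If $k=1$ or $k=n$, one branch has a constant rule, and we take $u$ to be the threshold of the other branch. We have $\Lambda_{k-1}(s_+)=z_+<z$ and $\Lambda_k(u)>\lambda_{k-1}(u)>z$. Hence, by (2),
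$$J_{k-1}(s_+;z)\ge J_{k-1}(u;z)>J_k(u;z)\ge J_k(s_-;z).$$
By (4), $R'_{k-1,k}(s)<0$. The reflection (3) gives $R'_{k-1,k}(s)>0$ for $s<t^*$. □

*Proof of Theorem 1.* We use induction on $n$. Conditioning on the message of a sensor with threshold $s$ bounds the payoff by $R_{k-1,k}(s)$. Lemma 1 then gives the bound $V_{n,k}(y)$, with equality only if $s=t^*$. Any sensor can play this role. □

**Remark 1.** *The same induction applies when each threshold may depend on the earlier messages. Thus sequential threshold voting gains nothing under a counting rule.*

## 4 Optimization Problem with Unrestricted Fusion Rule

**Theorem 2.** *For every $n\ge1$, $d>0$ and $y\in\mathbb R$, the maximum payoff over all sensor policies and all fusion rules is $\max_{1\le k\le n}V_{n,k}(y)$. Hence a common threshold and a counting rule are jointly optimal.*

We need two propositions. The first is proved in Section 5.

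**Proposition 1.** *For each integer $k\in[1,n-1]$ there is a switching point $y_k$ such that $V_{k+1}(y)-V_k(y)$ has the sign of $y-y_k$. Define $t_k$ and $t_k'$ by*
$$\Lambda_k(t_k)=\Lambda_{k+1}(t_k')=y_k.$$
*Then both $t_k$ and $t'_k$ are nondecreasing in $k$.*

Since $\Lambda_{k+1}=\Lambda_k+w$, the points $y_k$ are increasing. Consequently $k\mapsto V_{n,k}(y)$ is unimodal on $\mathbb Z$. It has the mode $k_n^*(y)=1+\#\{k:y_k<y\}$, which is nondecreasing in $y$.

The second proposition says that it never pays to count one sensor's vote more than once.

**Proposition 2.** *For integers $i<j$ and all $s$,*
$$R_{i,j}(s)\le\max_{i<k\le j}V_{n,k}(y).$$

*Proof.* We use induction on $j-i$. Lemma 1 covers $j-i=1$, so let $j-i\ge2$.

As $s\to+\infty$ and $s\to-\infty$, $R_{i,j}(s)$ tends to $V_{n-1,j}(y)$ and $V_{n-1,i}(y)$. By the same limits in Lemma 1, these are at most $V_{n,j}(y)$ and $V_{n,i+1}(y)$. It therefore suffices to treat a finite maximizer $s$. From here on, all quantities refer to $n-1$ sensors.

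If $V_{i+1}(z_+)\ge V_i(z_+)$ or $V_{j-1}(z_-)\ge V_j(z_-)$, the induction hypothesis applies. Otherwise $1\le i<j\le n-1$, with $z_+<y_i$ and $z_->y_{j-1}$. Proposition 1 then gives
$$s_+<t_i\le t_{i+1},\qquad s_->t'_{j-1}\ge t'_{j-2}.$$
Also, (4) gives $J_i(s_+;z)=J_j(s_-;z)$. We derive a contradiction in each of three cases.

*Case $s\ge s_+$.* Since $g_+$ is decreasing,
$$z=z_++g_+(s)\le\lambda_i(s_+)<\Lambda_{i+1}(s_+)<y_{i+1}<z_-.$$
By (2),
$$J_i(s_+;z)\ge J_{i+1}(s_+;z)>J_{i+1}(t_{i+1};z).$$
The difference $J_{i+1}(t_{i+1};x)-J_j(s_-;x)$ is affine in $e^x$. It is nonnegative at $x=y_{i+1}$, where rule $i+1$ is optimal. It is nonpositive at $x=z_-$, where $V_j\ge V_{i+1}$. Hence it is nonnegative at $x=z$. This yields $J_i(s_+;z)>J_j(s_-;z)$, a contradiction.

*Case $s\le s_-$.* This is the reflection (3) of the first case.

*Case $s_-<s<s_+$.* We have $w(s)=z_--z_+$, and therefore
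$$w(s)>\Lambda_{i+1}(t_{i+1})-\Lambda_i(s_+)>w(s_+),\qquad w(s)>\Lambda_j(s_-)-\Lambda_{j-1}(t'_{j-2})>w(s_-).$$
This contradicts the convexity of $w$. □

We can now prove Theorem 2.

*Proof of Theorem 2.* Fix any finite thresholds $s_1,\dots,s_n$, numbered so that the weights $w_j=w(s_j)$ are nondecreasing. Let $\mathcal V_j(y)$ be the best payoff obtainable from the first $j$ messages with any fusion rule. Then $\mathcal V_0(y)=\max(0,1-e^y)$. With $a=a(s_j)$ and $b=b(s_j)$,
$$\mathcal V_j(y)=p_1(s_j)\mathcal V_{j-1}(y-a)+\bar p_1(s_j)\mathcal V_{j-1}(y-b).$$
Set $w_0=w_1$. We construct nondecreasing functions $\kappa_j:\mathbb R\to\mathbb Z$ such that, for all $y$,
$$\mathcal V_j(y)\le V_{j,\kappa_j(y)}(y),\qquad \kappa_j(y+w_j)\ge\kappa_j(y)+1. \tag{5}$$
For $j=0$, take $\kappa_0(y)=\lceil y/w_1\rceil$.

Given $\kappa_{j-1}$, define
$$\underline\kappa(y)=\kappa_{j-1}(y-a)+1,\qquad \overline\kappa(y)=\kappa_{j-1}(y-b).$$
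Since $a-b=w_j\ge w_{j-1}$, we have $\underline\kappa\le\overline\kappa$. The recursion and Proposition 2 give
$$\mathcal V_j(y)\le\max_{\underline\kappa(y)\le k\le\overline\kappa(y)}V_{j,k}(y).$$
By unimodality, this maximum is attained at the median of $\underline\kappa(y)$, $\overline\kappa(y)$ and $k_j^*(y)$. Call this median $\kappa_j(y)$. It is nondecreasing, because all three functions are. Moreover,
$$\kappa_j(y+w_j)\ge\underline\kappa(y+w_j)=\overline\kappa(y)+1\ge\kappa_j(y)+1.$$
This proves (5). Taking $j=n$ completes the proof. □

## 5 Ordering of the Switching Points

This section proves Proposition 1. The number $n$ is fixed, $k$ is real, and
$$A=k,\qquad B=n-k.$$
The numerical constants below follow from finitely many values of the normal distribution. The main ones are listed here.

| $v$ | 0 | 0.4 | 0.6 | 0.8 | 0.9 | 1.3 | 1.6 | 2.3 | 3.2 |
|---|---|---|---|---|---|---|---|---|---|
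| $m(v)$ | 0.79788 | 1.06876 | 1.21503 | 1.36740 | 1.44564 | 1.77033 | 2.02413 | 2.64144 | 3.46959 |
| $m(-v)$ | 0.79788 | | 0.45915 | 0.36756 | 0.32611 | 0.18974 | 0.11735 | | |

### 5.1 Existence of the Switching Points

**Lemma 2.** *(i) $m'''$ changes sign once, from positive to negative, at a point of $(-1.6,-0.9)$. (ii) $G\psi<1$ on $[0.9,\infty)$.*

*Proof.* Differentiating $m'=mG$ gives
$$m''=m(G^2-1+m'),\qquad m'''=(m+G)m''-2m'(1-m'),\qquad m''''=(m+G)m'''+3m''(2m'-1).$$
The first identity shows that
$$1-m'<G^2. \tag{6}$$
By the third, $m'''(v)Q(v)^2e^{v^2/2}$ has a derivative with the sign of $2m'-1$. This function therefore decreases and then increases to its limit $0$. Since $m'''(-1.6)>0.14$ and $m'''(-0.9)<-0.02$, part (i) follows.

Next, $\psi'=\psi\,(G(v)-m(-v))$. It follows that $(G\psi-1)Q/\Phi$ has a derivative with the sign of $G(v)-2m(-v)$. By (6), $G(v)/m(-v)$ is increasing for $v\ge0$. So on $[0,\infty)$ this function also decreases and then increases to $0$. Since $G(0.9)\psi(0.9)<0.97$, part (ii) follows. □

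**Lemma 3.** *For every real $k\in[1,n-1]$, there is a $y_k$ such that $V_{k+1}(y)-V_k(y)$ has the sign of $y-y_k$. Moreover,*
$$F_{k+1}(t_k'-hd)\le F_k(t_k-hd),\qquad h=0,1.$$

*Proof.* For $\Delta>0$ and $t'=t-\Delta$, let $\Theta(t,\Delta)=\partial_t\log[f_{k+1}(t')/f_k(t)]$. Explicitly,
$$\Theta=\Delta+(A-1)[m(t)-m(t')]+(B-1)[m(-t')-m(-t)]-m(t')-m(-t).$$

*Step 1: $\Theta=\Theta_t=0$ implies $\Theta_{tt}<0$.* If $[t',t]\subset[-0.9,0.9]$, this follows from $m''>0$ and Lemma 2(i). The expression is invariant under $(t,t',A,B)\mapsto(-t',-t,B,A)$. It thus suffices to rule out $t>0.9$.

Suppose $t>0.9$. The two equations give
$$0\le(A-1)[m(t)-m(t')]\le m(t')+m(-t)-\Delta,$$
$$(A-1)[m'(t)-m'(t')]\ge m'(t')-m'(-t).$$
The first implies $t'+m(t')>0.573$, so $t'>-0.15$. On this range,
$$\chi:=m''/m'=m+G-1/G$$
is decreasing by Lemma 2(i). Let $\bar\chi$ be the $m'$-weighted mean of $\chi$ over $[t',t]$. Then
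$$\bar\chi\,[m(t')+m(-t)-(t-t')]\ge m'(t')-m'(-t).$$
Lowering $t$ to $\hat t=\max(t',0.9)$ increases the left side and decreases the right side. After doing so, add $\bar\chi\,[m(\hat t)-m(t')]=m'(\hat t)-m'(t')$ to the inequality, and use $\bar\chi\le\chi(t')$. We obtain
$$\chi(t')\,[\psi(\hat t)-\hat t+t']\ge\psi'(\hat t). \tag{7}$$

If $t'\ge0.9$, this contradicts Lemma 2(ii), because $\chi-\psi'/\psi=\psi-1/G$. If $t'<0.9$, then (7) implies $\chi(t')(0.8718+t')\ge0.3889$. However, at $-0.15,\ 0.1,\ 0.35,\ 0.6$, the function $\chi$ is below $0.391,\ 0.315,\ 0.254,\ 0.205$. On the four intervals that these points cut from $(-0.15,0.9)$, the product is therefore below $0.386$. This is a contradiction.

*Step 2: the operating curves cross once.* We have $\Theta_\Delta\ge1$ and $\Theta(t,0)<0$. Hence $\Theta=0$ defines a smooth function $\Delta(t)$. By Step 1, each of its critical points is a strict local minimum. So $\Theta(\cdot,\Delta)$ has at most two zeros. It also tends to $-\infty$ as $|t|\to\infty$.

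By Rolle's theorem, $f_{k+1}(t-\Delta)-f_k(t)$ has at most three zeros. The function $F_{k+1}(t-\Delta)-F_k(t)$ vanishes at $\pm\infty$, so it has at most two zeros. It is negative for large $|t|$.

Define $D(t)>0$ by $F_{k+1}(t-D(t))=F_k(t)$. Then $D$ is continuous, tends to $\infty$ at both ends, and takes each value at most twice. It thus strictly decreases and then strictly increases. Hence $D(t)-D(t-d)$ changes sign once, from negative to positive.

At the false-alarm level $F_k(t)$, rule $k+1$ has the larger detection probability exactly when $D(t)>D(t-d)$. So there is a level $\alpha^\times$ below which rule $k+1$ is strictly better, and above which rule $k$ is strictly better.

*Step 3: the payoffs cross once.* Suppose $V_{k+1}(y)\ge V_k(y)$. The optimal level $\alpha'$ of rule $k+1$ at $y$ must satisfy $\alpha'\le\alpha^\times$. Let $\alpha$ be the optimal level of rule $k$ at some $\tilde y>y$.

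If $\alpha<\alpha^\times$, rule $k+1$ is strictly better at $\tilde y$. Otherwise $\alpha\ge\alpha'$. The advantage of the operating point $\alpha'$ over the operating point $\alpha$ is then positive at $y$ and nondecreasing in $y$. In both cases $V_{k+1}(\tilde y)>V_k(\tilde y)$.

Both signs occur, since the optimal levels tend to $0$ and $1$ as $y\to\pm\infty$. This gives $y_k$. At $y_k$, the optimal levels satisfy $\alpha'\le\alpha^\times\le\alpha$. As the payoffs are equal, the detection probabilities are ordered in the same way. □

### 5.2 Dependence on $k$

Fix $t'<t$, and put $g=g_+(t)$ and $\gamma=e^g-1$. For $u\in[t',t]$, let
$$\xi_h(u)=\log\frac{p_h(u)}{p_h(t)},\qquad \eta_h(u)=\log\frac{\bar p_h(t)}{\bar p_h(u)},\qquad \omega_h=\xi_h+\eta_h.$$
A star denotes the value at $u=t'$. Regarding $d\eta_h$ as a positive measure on $[t',t]$, define
$$d\nu_h=Be^{A\xi_h-B\eta_h}d\eta_h,\qquad M_h=\int d\nu_h,\qquad Z(k)=e^g(M_1-1)-(M_0-1).$$
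Then
$$F_{k+1}(t'-hd)-F_k(t-hd)=\binom nkp_h(t)^k\bar p_h(t)^{n-k}(M_h-1).$$
It follows that $Z(k)$ is a positive multiple of $J_{k+1}(t';y)-J_k(t;y)$ at $y=\Lambda_k(t)$. As $k\uparrow n$, we have $M_h\to0$ and $Z\to-\gamma$.

We use Descartes' rule for Laplace transforms [11, Part V, Problem 80]. For bounded $\sigma\not\equiv0$, the number of zeros of $\int_0^\infty e^{-B\omega}\sigma(\omega)\,d\omega$ in $B>0$, counted with multiplicity, is at most the number of sign changes of $\sigma$.

**Lemma 4.** *Let $t+t'\ge d$. Then $Z$ has at most two zeros in $k<n$, counted with multiplicity. The same holds for $M_1-\varepsilon$, for any constant $\varepsilon>0$.*

*Proof.* Write $p_h=p_h(t)$ and $q_h(\omega)=p_h+\bar p_he^{-\omega}$. Changing the variable to $\omega_h$ gives
$$M_h=B\int_0^{\omega_h^*}e^{-B\omega}p_hq_h^{-n-1}\,d\omega.$$
The function $q_1^{-n-1}$ is increasing, so Descartes' rule gives the second claim.

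Next, $Z/B$ is the Laplace transform of
$$\sigma=e^gp_1q_1^{-n-1}\mathbf 1_{\{\omega<\omega_1^*\}}-p_0q_0^{-n-1}\mathbf 1_{\{\omega<\omega_0^*\}}-\gamma.$$
Since $\omega_h(u)=\int_{u-hd}^{t-hd}\psi$ and $u+t\ge d$, we have
$$\omega_1(u)\le\omega_0(u). \tag{8}$$
Hence $\sigma<0$ beyond $\omega_1^*$. Before $\omega_1^*$, we have $\sigma>0$ exactly when
$$p_0(q_1/q_0)^{n+1}+\gamma q_1^{n+1}<e^gp_1.$$
Because $p_1>p_0$, the left side is convex in $e^{-\omega}$. So $\{\sigma>0\}$ is an interval, and $\sigma$ changes sign at most twice. □

We also need some properties of the functions
$$E(X)=\frac{e^X-1-X}{X},\qquad S(X)=\frac{X^2E'(X)}{E(X)^2},\qquad X>0.$$

**Lemma 5.** *The function $E(X)/X$ is increasing and $S$ is decreasing. Moreover, $E'\ge0.8E$ and $2XE'\ge(X+1)E$.*

*Proof.* The first claim is clear from the power series. The derivative $S'$ has the sign of
$$(-X^2+4X-2)e^X+4-4X-X^2-X^3-2e^{-X}.$$
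Its Taylor coefficients vanish through order five and are negative afterwards.

The inequality $E'\ge0.8E$ is equivalent to $(X-5)e^X+5+4X+4X^2\ge0$. For $X\le4$, the left side is at least $X^2(5/2-X/3-X^2/24)>0$. For $X\ge4$, use $(5-X)e^X\le e^4<85$.

The last inequality is equivalent to $(X-3)e^X+X^2+2X+3\ge0$, and this function has nonnegative Taylor coefficients. □

The next lemma is the main estimate of the section.

**Lemma 6.** *Let $n\ge5$, $A\ge3$ and $1\le B<A$. Let $(t,t')=(t_k,t_k')$, and suppose that $t+t'\ge d$. Then $\partial_kZ<0$, where $t$ and $t'$ are held fixed.*

*Proof.* Suppose that $\partial_kZ\ge0$. Put
$$\Delta=t-t'=2\delta,\qquad W=A\Delta,\qquad \mu=\frac{t+t'}2-d,\qquad c=\mu+\frac d2,$$
$$\Delta_a=a(t)-a(t'),\qquad \Delta_b=b(t)-b(t').$$
Since $t+t'\ge d$, we have $\Delta_a-\Delta_b=w(t)-w(t')\ge0$. The equation $\Lambda_k(t)=\Lambda_{k+1}(t')$ has the two forms
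$$d\Delta+A\Delta_a+(B-1)\Delta_b=w(t),\qquad A\Delta_a+B\Delta_b=g+g_-(t'). \tag{9}$$
Since $Z=0$, we have $e^gM_1-M_0=\gamma$. By Lemma 3, $M_0,M_1\le1$. The ratio
$$r(u)=e^g\,\frac{d\nu_1}{d\nu_0}=e^{\Lambda_{k+1}(u)-y_k}$$
increases from $1$ at $u=t'$ to $e^{w(t)}$ at $u=t$.

*Step 1: $n\Delta_b<g$.* If $Z(0)\ge0$, then $Z(k)=0$, $\partial_kZ\ge0$ and $Z(n^-)<0$ would give three zeros, counted with multiplicity. By Lemma 4, therefore,
$$Z(0)=e^{-n\eta_0^*}-e^{g-n\eta_1^*}<0.$$
Since $\eta_1^*-\eta_0^*=\Delta_b$, this says that
$$n\Delta_b<g. \tag{10}$$

*Step 2: $\partial_kM_1>0$.* We have $\partial_kM_h=-M_h/B+\int\omega_h\,d\nu_h$. By (8),
$$0\le\partial_kZ\le-\gamma/B+\int(r-1)\,\omega_1\,d\nu_0.$$
The measure $(r-1)\nu_0$ has mass $\gamma$, so the mean of $\omega_1$ under its normalization is at least $1/B$. This measure is $\nu_1$ reweighted by $e^g(1-1/r)$, which strictly decreases in $\omega_1$. Hence the mean of $\omega_1$ under $\nu_1/M_1$ exceeds $1/B$, as claimed.

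*Step 3: $\mu>0$.* Let $\zeta_h(u)=\eta_h^*-\eta_h(u)$. Then $M_h-1=e^{-B\eta_h^*}(K_h-1)$, where
$$K_h=B\int(e^{A\xi_h}-1)e^{B\zeta_h}\,d\eta_h=AB\iint_{\Omega_h}e^{A\xi+B\zeta}\,d\xi\,d\zeta \tag{11}$$
and
$$\Omega_h=\{\xi,\zeta\ge0:\ p_h(t)e^\xi+\bar p_h(t')e^\zeta\le1\}.$$
In particular, $K_h\le1$.

If $\mu\le0$, then $p_1(t)\ge\bar p_1(t')$. So $\Omega_1$ contains the mirror image of its part $\{\xi>\zeta\}$. Since $A>B$, exchanging $A$ and $B$ cannot decrease $K_1$. As $K_1\le1$, it follows that $M_1(n-k)\ge M_1(k)$. Together with Step 2 and $M_1(n^-)=0$, this shows that $M_1$ takes the value $M_1(k)$ three times. This contradicts Lemma 4.

*Step 4: bounds from $K_1\le1$.* Let $X=A\xi_1^*$ and $I=\int(e^{A\xi_1}-1)\,d\eta_1$. The density $d\eta_1/d\xi_1=p_1/\bar p_1$ increases with $\xi_1$. Chebyshev's integral inequality and the convexity of $m$ give
$$1\ge K_1\ge BI,\qquad I\ge\eta_1^*E(X),\qquad X\ge Wm(\mu),\qquad A\eta_1^*\ge Wm(-\mu). \tag{12}$$
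The integral $I$ increases with $A$ and with the interval $[\mu-\delta,\mu+\delta]$. For $A=3$, the second bound in (12) gives $I>1.3$ on $[-0.4,0.4]$ and $I>4$ on $[0,1]$. Our interval therefore contains neither of these. Hence
$$\mu-\delta>-0.4,\qquad\text{and }\mu-\delta\ge0\text{ whenever }\mu\ge0.9. \tag{13}$$

Let $v$ be the sum of $c$ and two independent uniform variables on $[-d/2,d/2]$ and $[-\delta,\delta]$. Then
$$\Delta_a=d\Delta\,\mathbb E[m'(v)],\qquad \Delta_b=d\Delta\,\mathbb E[m'(-v)].$$
By (13), $v>-0.4$, and $m'$ is concave there by Lemma 2. Thus
$$\Delta_a\le d\Delta\,m'(c). \tag{14}$$

*Step 5: $c>1.6$.* Suppose that $c\le1.6$. Let $L$ be the tangent of $v\mapsto m'(-v)$ at $v=1.6$. This function is concave and then convex, with its inflection point before $1.6$. Also $L(-0.4)<0.707<m'(0.4)$. So $L$ is a lower bound on $[-0.4,\infty)$, and $\Delta_b\ge d\Delta L(c)$.

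By (9), (14) and $n\ge5$,
$$d\,\psi(c)\le w(t)\le d\Delta\,[1+(n-1)m'(1.6)]\le0.887\,nd\Delta.$$
Let $T$ be the tangent of $\psi$ at $1.3$. It follows that
$$n\Delta_b/d\ge T(c)L(c)/0.887.$$
The right side is concave in $c$. It exceeds $0.84$ at $c=0$ and $0.48$ at $c=1.6$.

On the other hand, $G$ is decreasing and convex, and $\mu>0$. Therefore
$$\frac gd\le\frac1d\int_\mu^{\mu+d}G\le\frac1{2c}\int_0^{2c}G=\frac1{2c}\log\frac{m(2c)}{m(0)}.$$
This bound is convex in $c$. It is below $0.80$ at $c=0$ and below $0.46$ at $c=1.6$. Hence $n\Delta_b>g$, contradicting (10).

*Step 6: lower bounds on $W$.* Let $N(c)=G(-c)+G(c)/2$. By (9) and (10), $A\Delta_a>g_-(t')+g/2$. The convexity of $G$ gives
$$g_-(t')\ge d\,[G(-c)-\delta],\qquad g\ge d\,[G(c)-\delta(1-m'(c))].$$
Using (14) and $\delta\le W/6$, we obtain
$$W\ge\frac{12N(c)}{11m'(c)+3}.$$
The function $12N-1.86(11m'+3)$ is convex for $c\ge1.6$, and it is positive and increasing at $1.6$. Since also $m'<1$, we have
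$$W\ge1.86,\qquad W\ge\tfrac67N(c). \tag{15}$$
For later use, $N(1.6)\approx1.92942$, and $N'\ge0.7277$ on $[1.6,\infty)$.

*Step 7: $\mu>0.9$.* Step 2 and $K_1\le1$ imply $\partial_kK_1>0$. Hence $\partial_AK_1>\partial_BK_1\ge K_1/B$. Put
$$I'=\int\xi_1e^{A\xi_1}\,d\eta_1.$$
The ratio $\xi e^{A\xi}/(e^{A\xi}-1)$ increases in $\xi$, whereas the weight $e^{B\zeta_1}$ in (11) decreases in $\xi_1$. Therefore
$$I'/I\ge\partial_AK_1/K_1>1/B\ge I.$$

The function $x\mapsto(X+1)(e^x-1)-xe^x$ increases on $[0,X]$. Applying Chebyshev's inequality to it gives
$$AI'\le\eta_1^*XE'+(X+1)(I-\eta_1^*E),$$
where $E$ and $E'$ are evaluated at $X$. Also,
$$AI^2\ge A(\eta_1^*E)^2+2A\eta_1^*E\,(I-\eta_1^*E).$$
If $A\eta_1^*E^2\ge XE'$, these two bounds and Lemma 5 give $I^2\ge I'$, which is false. Thus $A\eta_1^*X<S(X)$. By (12), (15) and the monotonicity of $S$,
$$1.86^2\,m(\mu)m(-\mu)<S\big(1.86\,m(\mu)\big). \tag{16}$$
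Both sides decrease in $\mu\ge0$. Evaluating them at the endpoints shows that (16) fails on $[0,0.9]$:

| Range of $\mu$ | Left side exceeds | Right side is below |
|---|---|---|
| $[0,0.6]$ | 1.92 | 1.87 |
| $[0.6,0.8]$ | 1.73 | 1.68 |
| $[0.8,0.9]$ | 1.63 | 1.59 |

*Step 8: a further consequence of $\partial_kZ\ge0$.* We bound the two terms of $\partial_kZ=\partial_AZ-\partial_BZ$.

Since $d\xi_0/d\xi_1=e^{g_+(u)}\ge e^g$, we have
$$\partial_AZ\le\int(r-e^g)\,\xi_1\,d\nu_0.$$
As $\xi_1$ grows, $r-e^g$ changes sign once, from positive to negative. Its integral is $\gamma(1-M_0)\ge0$. Hence
$$\partial_AZ\le\gamma\xi_1^*(1-M_0)=\gamma\xi_1^*e^{-B\eta_0^*}(1-K_0).$$

Next, let $\beta=e^{g-B\Delta_b}$, so that
$$Z=e^{-B\eta_0^*}\,[\beta(K_1-1)-(K_0-1)].$$
Parametrize (11) by $(\xi_h(u),\zeta_h(u'))$ with $t'\le u'\le u\le t$, and call the resulting measures $dK_h$. By (9),
$$\log\frac{\beta\,dK_1}{dK_0}=A[a(u)-a(t')]+B[b(u')-b(t')]+g_-(u')-g_-(t')-g_+(u)\ge-g_+(t').$$
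Also $\zeta_1\ge e^{g_-(t')}\zeta_0$. By (13), $t'\ge d$, so $g_-(t')\ge g_+(t')$. Hence $\beta\int\zeta_1\,dK_1\ge\int\zeta_0\,dK_0$. Using $Z=0$ and $K_1\le1$, we get
$$e^{B\eta_0^*}\,\partial_BZ\ge(\beta K_1-K_0)/B=(\beta-1)/B.$$

Now $1-K_0=\beta(1-K_1)$, and $\beta\ge e^{gA/n}$ by (10). So $\partial_kZ\ge0$ implies
$$\gamma B\xi_1^*(1-K_1)\ge1-1/\beta\ge(1-e^{-g})A/n. \tag{17}$$

Define
$$X_0=\tfrac67N(c)\,m(\mu),\qquad \theta=\frac{Q(\mu)}{\Phi(\mu)}E(X_0),\qquad \Xi(\mu,c)=\frac{\theta\,m(\mu)}{m(2c-\mu)}.$$
By (12), (15) and Lemma 5, we have $B\xi_1^*\le K_1/\theta$ and $B/A\le K_1/(\theta X_0)$. Moreover, $e^g\le m(2c-\mu)/m(\mu)$. Substituting these bounds in (17) gives
$$\Xi\le K_1(1-K_1)\Big(1+\frac{K_1}{\theta X_0}\Big)\le\frac14+\frac4{27\,\theta X_0}. \tag{18}$$

*Step 9: (18) is impossible.* We show that $\Xi>0.375$ whenever $\mu\ge0.9$ and $c\ge\max(1.6,\mu)$.

First, Lemma 5 gives
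$$\partial_c\log\Xi\ge0.498\,m(\mu)-2G(2c-\mu).$$
This is positive for $\mu\ge1.6$, since $2G(1.6)<0.85$. For $\mu\le1.6$, the ratio $G(3.2-\mu)/m(\mu)$ decreases in $\mu$ by (6), and $2G(2.3)/m(0.9)<0.473$. So the derivative is positive there too. It suffices to take $c=\max(1.6,\mu)$.

Let $c=1.6$ and $0.9\le\mu\le1.6$. By Lemma 5 and the convexity of $m$,
$$\log E(X_0)\ge\log E(X_0)\big|_{\mu=0.9}+0.8\cdot\tfrac67N(1.6)\,m'(0.9)\,(\mu-0.9).$$
The functions $\log(Q/\Phi)$ and $\log[m(\mu)/m(3.2-\mu)]$ are concave on this interval. We thus obtain a concave lower bound on $\log\Xi$. Its values at the two endpoints exceed $\log0.388$ and $\log0.379$.

Now let $c=\mu\ge1.6$. Here $m'\ge0.858$, $N\ge0.9009\,\psi$, $m\ge0.945\,\psi$ and $N'\ge0.7277$. Hence
$$\frac{d}{d\mu}\log\Xi\ge-\psi+\tfrac{24}{35}(m'N+mN')\ge\big(-1+\tfrac{24}{35}\cdot1.46\big)\psi>0.$$

This proves $\Xi>0.375$. Consequently,
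$$\theta X_0=\tfrac67\,\Xi\,N(c)\,m(2c-\mu)>1.25,$$
and the right side of (18) is below $0.369$. This contradiction proves the lemma. □

We are now ready to prove Proposition 1.

*Proof of Proposition 1.* Lemma 3 gives the points $y_k$, for real $k\in[1,n-1]$. By (3),
$$y_{n-k}=-y_k,\qquad t_{n-k}=d-t_k'.$$

Define $t_\circ>d/2$ by $\Lambda_{n/2}(t_\circ)=0$. Then $\Lambda_k(t_\circ)=\Lambda_{k+1}(d-t_\circ)$ for every $k$. For the pair $(t,t')=(t_\circ,d-t_\circ)$, the reflection (3) shows that $Z(k)$ and $Z(n-k)$ have opposite signs on $(0,n)$. By Lemma 4, the only zero in this interval is $n/2$, and $Z<0$ to its right. For this pair, $Z(k)$ has the sign of $t_\circ-t_k$. Therefore
$$t_k-t_\circ\ \text{ and }\ t_k'-(d-t_\circ)\ \text{ both have the sign of }\ k-n/2. \tag{19}$$

Let $j$ be an integer with $1\le j\le n-2$. We compare the switching points $j$ and $j+1$. If $j\le n/2\le j+1$, the claim follows from (19). The case $j+1<n/2$ is the reflection of the case $j>n/2$. So let $j>n/2$, which forces $j\ge3$ and $n\ge5$.

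Fix $t=t_j$. For $k\in[j,j+1]$, let $\bar Z(k)$ be the value of $Z(k)$ at the optimal $t'$, given by $\Lambda_{k+1}(t')=\Lambda_k(t)$. The function $\bar Z$ is smooth and has the sign of $t-t_k$. At any of its zeros, (19) gives $t+t'>d$. Lemma 6 and the envelope theorem then give $\bar Z'<0$ there. Since $\bar Z(j)=0$, we conclude that $\bar Z(j+1)<0$. That is, $t_j<t_{j+1}$.

Finally, $t_{j+1}+t_{j+1}'>d$ implies $w(t_{j+1})\ge w(t'_{j+1})$. Hence
$$\Lambda_{j+1}(t'_{j+1})=y_{j+1}-w(t'_{j+1})\ge y_{j+1}-w(t_{j+1})=\Lambda_j(t_{j+1})>y_j=\Lambda_{j+1}(t_j').$$
Thus $t_j'<t'_{j+1}$. □

## 6 Numerical Results

Consider equal priors and equal error costs, so that $y=0$. The switching points are increasing and satisfy $y_{n-k}=-y_k$. Theorem 2 therefore identifies the global optimum explicitly.

For odd $n$, every sensor uses the midpoint $d/2$, and the fusion center takes the majority. For even $n$, the rule $k=n/2$ with threshold $t_\circ$ is optimal, and so is its reflection. For $d=2$, the values are as follows.

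| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Counting rule $k$ | 1 | 1 | 2 | 2 | 3 |
| Common threshold | 1 | 1.536 | 1 | 1.296 | 1 |
| Minimum error probability | 0.159 | 0.112 | 0.068 | 0.048 | 0.031 |

For general $y$, the global optimum is found by solving the $n$ monotone scalar equations $\Lambda_k(t)=y$ and comparing the payoffs.

## 7 Conclusions

We have shown that a common threshold and a counting rule minimize the Bayes risk for any number of one-bit sensors in i.i.d. Gaussian noise.

Three directions remain open. (1) Section 3 uses only the monotonicity of $\ell$, $g_+$ and $g_-$, whereas Section 5 uses specific properties of the Gaussian density. It would be useful to characterize the noise laws for which Theorem 2 holds. (2) We have not treated messages with more than two values. (3) We have not treated the Neyman–Pearson criterion with deterministic policies, whose optimal operating points need not minimize any Bayes risk.
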